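\documentclass[preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Cold atom-molecule photoassociation from an arbitrary rotational level: a non-perturbative approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-range interaction of an excited atom with a ground-state dimer is treated to all orders in the coupling between rotational levels, without truncating the basis. We show that the first three moments of the adiabatic energies, weighted by their overlap with an unaligned rotational level $j$ and counted from it, are exactly independent of $j$. We also derive lower bounds on the optical strength lying to the red of the atomic line. These results hold down to the LeRoy radius, whereas perturbation theory stops near 100~a.u. For Cs+Cs$_2$ at separations of 45 to 60~a.u., and for every rotational state of the dimer, at least one quarter of the D2 strength is red-detuned by 0.3 to 65~GHz. Within the Condon approximation, this gives a minimum integrated photoassociation rate that depends neither on $j$ nor on the short-range forces.
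\end{abstract}

\maketitle

\section{Introduction}

In two papers, Lepers and co-workers \cite{I,II} calculated the long-range interaction between an alkali-metal atom in its first $P$ level and a ground-state dimer in a rotational level $j$. Their motivation was photoassociation (PA), in which a laser tuned to the red of the atomic line binds the colliding pair into an excited trimer. Reference~\cite{II} gives the curves $Bj(j+1)+C_5/R^5+C_6/R^6$ of Cs$(6P)$+Cs$_2$ for $j\le4$ and draws two conclusions. First, this expansion fails below $R\approx100$~a.u., where rotational levels become mixed, although the multipolar Hamiltonian remains meaningful down to the LeRoy radius $R_{LR}\approx45$~a.u. Second, since most curves are attractive, PA is likely to be efficient for any $j$.

Lepers and Dulieu addressed the first point by numerical diagonalization in a basis $j\le17$ \cite{III}, and then added the atomic fine structure \cite{IV}. P\'erez-R\'ios \textit{et al.} \cite{PLD} computed PA rates from $j=0$, with a model short-range potential and without hyperfine structure. Elkamshishy and Greene \cite{EG} represented the short range by boundary conditions. Near a molecular transition, PA has been modeled \cite{Shammout} and observed \cite{Cao} for NaK+K. To our knowledge, the second conclusion of Ref.~\cite{II} has remained a conjecture. Detunings above a few hundred MHz probe $R<100$~a.u., where a curve no longer belongs to one $j$, and no finite basis covers all $j$.

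In the present work we study the distribution of optical strength over the coupled curves. Its mean and variance are finite polynomials in $1/R$, valid for all $R>R_{LR}$ and all $j$, with or without hyperfine structure. Its weight on the red side of the D2 line has explicit lower bounds independent of $j$. One of them holds for each rotational state separately and includes the entrance-channel anisotropy exactly. These statements are exact for the Hamiltonian of Refs.~\cite{III,IV}. Only their conversion into a rate uses a semiclassical approximation.

The tools are classical. The averaging over sublevels is Van Vleck's spectroscopic stability \cite{VV}, spectral moments are standard in molecular line-shape theory \cite{Gordon,BM}, and the inequalities are of the types due to Cantelli \cite{Cantelli}, Weinstein \cite{Weinstein}, and Davis and Kahan \cite{DK}. Section~\ref{sec:V} writes the interaction in a form that does not refer to $j$, Section~\ref{sec:sum} derives the sum rules and bounds, and Section~\ref{sec:Cs} applies them to cesium. We use atomic units (a.u.) unless another unit is given.

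\section{Expression of the atom-dimer interaction}
\label{sec:V}

The $Z$ axis points from the center of mass of the dimer to the atom. The dimer is homonuclear, in a $^1\Sigma_g^+$ level with rotational constant $B$. Its axis $\mathbf n$ has polar angle $\theta$, and $P_2\equiv P_2(\cos\theta)$. The excited atom is in a level $P_J$ with projection $\omega$. At fixed $R$, the entrance and excited Hamiltonians are
\begin{equation}
H_g=B\,\mathbf j^2+V_g,\qquad H_e=B\,\mathbf j^2+V_e,\qquad
V_g=-\frac{A_0^g+A_2^gP_2}{R^6},
\end{equation}
each measured from its own atomic level. As in Ref.~\cite{IV}, $V_e$ contains the first-order quadrupole and second-order dipole interactions within one fine-structure level. Rotational energies are omitted from the electronic denominators.

Let $\mathcal Y_M=\sqrt{4\pi/5}\,Y_2^M(\mathbf n)$. For $J=3/2$, define the atomic rank-2 tensor
\begin{equation}
\tau_0=\tfrac54-J_Z^2,\qquad
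\tau_{\pm1}=\pm\frac{J_ZJ_\pm+J_\pm J_Z}{\sqrt6},\qquad
\tau_{\pm2}=-\frac{J_\pm^2}{\sqrt6},
\label{eq:tau}
\end{equation}
so that $\tau_0=+1$ for $|\omega|=1/2$ and $-1$ for $|\omega|=3/2$. For $J=1/2$, $\tau_M=0$. The quadrupole operators of the dimer and of the atom are $q\mathcal Y_M$ and $-\langle r^2\rangle\tau_M/5$. In the multipolar expansion \cite{II}, their products with $|M|=0,1,2$ have the weights $6,4,1$.

The dipole coupling is $\mathbf d_A\cdot T\mathbf d_B/R^3$, with $T=\mathrm{diag}(1,1,-2)$. At second order, closure over the rotational states of an intermediate dimer level replaces the two factors $\mathbf d_A$ by a linear combination of the unit matrix and $N=\mathbf n\mathbf n^{T}-\frac13$. The two atomic dipoles are therefore contracted with a combination of the symmetric matrices $T^2$ and $TNT$, so that only atomic operators of ranks 0 and 2 appear.

The traces $\mathrm{tr}\,T^2=6$ and $\mathrm{tr}\,TNT=2P_2$ give the rank-0 terms. The rank-2 terms are proportional to $\tau_M$ by the Wigner-Eckart theorem. The traceless part of $T^2$ has only an $M=0$ component. That of $TNT$ has the components of $N$ multiplied by $3,-2,1$ for $|M|=0,1,2$, and the phase $(-1)^M$ of the scalar product turns these into the weights $3,2,1$. Adding the quadrupole term, we obtain
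\begin{equation}
-R^6V_e=A_0+A_2P_2+(b_0+uP_2)\tau_0
+\frac{2u}{3}\sum_{M=\pm1}\mathcal Y_M\tau_{-M}
+\frac{w}{3}\sum_{M=\pm2}\mathcal Y_M\tau_{-M},
\label{eq:Ve}
\end{equation}
where
\begin{equation}
u=b_2+4\kappa R,\qquad w=b_2+2\kappa R,\qquad \kappa=\tfrac3{10}\,q\langle r^2\rangle .
\end{equation}
The four dispersion constants $A_0,A_2,b_0,b_2$ do not depend on $j$. The difference potential $D=V_e-V_g$ is given by Eq.~(\ref{eq:Ve}) with $A_k$ replaced by $A_k'=A_k-A_k^g$.

\section{Calculation of the strength distribution}
\label{sec:sum}

A normalized state $\Psi$ and a reference energy $E$ define a probability distribution: each eigenvector $|k\rangle$ of $H_e$ contributes the weight $|\langle k|\Psi\rangle|^2$ at $x=E_k-E$. Take $\Psi=\varphi\otimes\chi$, where $\varphi$ is an eigenstate of $H_g$ with energy $E$, and $\chi$ is the atomic state created by the laser. The distribution is then the normalized absorption spectrum of the pair at distance $R$, and $x$ is the detuning from the atomic line. We consider unpolarized atoms and average over the light polarization. Without hyperfine structure, all $2J+1$ sublevels $\chi$ then have equal weight.

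\subsubsection{The sum rules}

Consider more generally $H=B\mathbf j^2+h(\mathbf n)$, where $h(\mathbf n)$ is a Hermitian operator on all the other degrees of freedom, depending smoothly on $\mathbf n$. Put $X=H-Bj(j+1)$. For an unaligned level $j$ and a given state $\chi$, the moments are
\begin{equation}
M_p=\frac1{2j+1}\sum_{k=1}^{2j+1}\langle Y_k\chi|X^p|Y_k\chi\rangle ,
\end{equation}
where the $Y_k$ are real orthonormal spherical harmonics of degree $j$. The addition theorem and its derivatives on the unit sphere give, in a local orthonormal frame,
\begin{equation}
\sum_kY_k^2=\frac{2j+1}{4\pi},\qquad \sum_kY_k\nabla Y_k=0,\qquad
\sum_k\nabla_aY_k\nabla_bY_k=\frac{j(j+1)}2\,\frac{2j+1}{4\pi}\,\delta_{ab}.
\label{eq:add}
\end{equation}
Since $\mathbf j^2=-\nabla^2$, any vector-valued function $\xi(\mathbf n)$ satisfies
\begin{equation}
X(Y_k\xi)=Y_k(h-B\nabla^2)\xi-2B\,\nabla Y_k\cdot\nabla\xi .
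\label{eq:X}
\end{equation}
In particular $X(Y_k\chi)=Y_k\xi$ with $\xi=h\chi$. The four lowest moments are thus the averages over $k$ of $\langle Y_k\chi|Y_k\xi\rangle$, $\|Y_k\xi\|^2$, $\langle Y_k\xi|X|Y_k\xi\rangle$ and $\|X(Y_k\xi)\|^2$. We insert Eqs.~(\ref{eq:add}) and (\ref{eq:X}) and integrate by parts in $M_3$. With a bar denoting the uniform average over $\mathbf n$, the result is
\begin{align}
M_1&=\overline{\langle\chi|h|\chi\rangle},\qquad
M_2=\overline{\langle\chi|h^2|\chi\rangle},\qquad
M_3=\overline{\langle\chi|h^3|\chi\rangle}+B\,\overline{\|\nabla\xi\|^2},
\label{eq:M}\\
M_4&=\overline{\|(h-B\nabla^2)\xi\|^2}+2B^2j(j+1)\,\overline{\|\nabla\xi\|^2}.
\label{eq:M4}
\end{align}
\textit{The first three moments are independent of $j$, however strong the rotational mixing.} By Eq.~(\ref{eq:M4}), this does not extend to the fourth.

For $h=V_e$ and $\chi=|\omega\rangle$, we find $M_1=-(A_0+b_0\tau_0)/R^6$. The perturbative curves of $j=0$ are therefore the exact centroids of the coupled curves, for every $j$ and $R$. Jensen's inequality further shows that the mean of $\max(-x-\Delta,0)$ is at least $\max(-M_1-\Delta,0)$ for every $\Delta$. In this sense, neither rotation nor mixing can weaken the attraction predicted by the $j=0$ curves.

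The derivation did not use the form of $h$. It applies to polar dimers and to higher multipoles. One may also include the relative kinetic energy in $h$, taking for $\chi$ a smooth wave packet located beyond $R_{LR}$ times an atomic state. The sum rules then hold with all radial and Coriolis couplings.

\subsubsection{The strength in a red-detuned window}

We now keep the exact entrance state $\varphi$, distorted by the anisotropy of $V_g$. Since $H_g\varphi=E\varphi$,
\begin{equation}
(H_e-E)\,\varphi\otimes\chi=D\,\varphi\otimes\chi .
\label{eq:key}
\end{equation}
Fix a detuning $\Delta\ge0$, put $\delta=\Delta R^6$, and choose $y>\delta$. The parabola $1-(R^6x+y)^2/(y-\delta)^2$ never exceeds 1, and it is positive only in the window
\begin{equation}
\Delta<-x<\Delta+2(y-\delta)/R^6 .
\label{eq:window}
\end{equation}
Its mean is thus a lower bound on the weight $F$ in this window. By Eq.~(\ref{eq:key}),
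\begin{equation}
F\ge1-\frac{\|(R^6D+y)\,\varphi\otimes\chi\|^2}{(y-\delta)^2}.
\label{eq:cheb}
\end{equation}

Take $J=3/2$ and $\omega=1/2$. From Eq.~(\ref{eq:tau}), $\tau_1|\frac12\rangle=\sqrt2\,|\frac32\rangle$, $\tau_{-2}|\frac12\rangle=-\sqrt2\,|{-\frac32}\rangle$, and $\tau_{-1}|\frac12\rangle=\tau_2|\frac12\rangle=0$. Moreover $|\mathcal Y_1|^2=\frac32\sin^2\theta\cos^2\theta$ and $|\mathcal Y_2|^2=\frac38\sin^4\theta$. At each orientation we therefore have
\begin{gather}
\|(R^6D+y)\chi\|^2=(d-y)^2+s^2,\label{eq:norm}\\
d=A_0'+b_0+\gamma P_2,\qquad \gamma=A_2'+u,\qquad
s^2=\tfrac43u^2\sin^2\theta\cos^2\theta+\tfrac1{12}w^2\sin^4\theta .\nonumber
\end{gather}
The operator $(R^6D+y)^2$ is even under time reversal, so its restriction to the Kramers doublet $\omega=\pm1/2$ is a multiple of the identity. Hence Eq.~(\ref{eq:norm}) holds for any unit vector $\chi$ of this doublet. For $|\omega|=3/2$, the only change is that $b_0$ and $u$ enter $d$ with the opposite sign.

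As $-1/2\le P_2\le1$, we have $d_-\le d\le d_-+2\eta$ and $s\le s_+$, where
\begin{equation}
d_-=A_0'+b_0-\max(-\gamma,\gamma/2),\qquad \eta=\tfrac34|\gamma|,\qquad
s_+^2=\tfrac13u^2+\tfrac1{12}w^2 .
\label{eq:dminus}
\end{equation}
For $y=d_-+t$ with $t\ge\eta$, this gives
\begin{equation}
(d-y)^2+s^2\le t^2+s_+^2\qquad\text{for all }\theta .
\label{eq:unif}
\end{equation}
The right-hand side does not involve the rotational wave function.

\subsubsection{The average over an unaligned level}

For a free rotor, the angular density averaged over the sublevels of $j$ is uniform. Using $\overline{P_2^2}=1/5$, $\overline{\sin^2\theta\cos^2\theta}=2/15$ and $\overline{\sin^4\theta}=8/15$ in Eq.~(\ref{eq:norm}), we find that $-R^6x$ has mean and variance
\begin{equation}
\bar d=A_0'+b_0,\qquad \sigma^2=\frac{\gamma^2}5+\frac{8u^2+2w^2}{45}
\qquad(|\omega|=1/2).
\label{eq:half}
\end{equation}
Mixing the two doublets with equal weights gives
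\begin{equation}
\bar d=A_0',\qquad \sigma^2=\frac{A_2'^2}5+b_0^2+\frac{17u^2+2w^2}{45}
\qquad(\text{all }\omega).
\label{eq:all}
\end{equation}

Equation~(\ref{eq:all}) remains true with the atomic hyperfine interaction. The laser then prepares a rotationally invariant density matrix, which is a mixture of unpolarized hyperfine levels because each total angular momentum occurs only once. For each level, we count $x$ from its own hyperfine component, so that Eq.~(\ref{eq:key}) still holds. The operator $D$ does not act on the nuclear spin, and the trace over this spin leaves a rotationally invariant matrix in the level $J$, hence a multiple of the identity. All couplings between hyperfine levels are included.

The entrance anisotropy makes the averaged density slightly non-uniform, and we can bound this effect. Let $\lambda=|A_2^g|/R^6<3B$. Let $\Pi$ and $\Pi'$ project on the free and on the distorted states of the level $j$. Free levels of equal parity are at least $6B$ apart, and the anisotropy moves each eigenvalue by at most $\lambda$. The operator $G=H_g+A_0^g/R^6-Bj(j+1)$, restricted to this parity, therefore has modulus at least $6B-\lambda$ on the range of $1-\Pi'$. Since $G\Pi=-(A_2^g/R^6)P_2\Pi$, the Hilbert-Schmidt norm obeys
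\begin{equation}
\frac{\|(1-\Pi')\Pi\|_{HS}}{\sqrt{2j+1}}\le\varepsilon\equiv\frac{\lambda}{\sqrt5\,(6B-\lambda)} .
\label{eq:eps}
\end{equation}
The left-hand side is the root-mean-square sine of the principal angles between the two subspaces. Their mean sine is the trace distance between $\Pi/(2j+1)$ and $\Pi'/(2j+1)$. The average of any function of $\theta$ thus differs from its uniform average by at most $\varepsilon$ times the range of the function, for every $j$.

\subsubsection{General expression of the bounds}

We collect the results for a $P_{3/2}$ atom.

(a) \textit{Every rotational state.} Let $\beta=d_--\delta>0$. By Eqs.~(\ref{eq:cheb}) and (\ref{eq:unif}), for any eigenstate $\varphi$ of $H_g$ and $|\omega|=1/2$,
\begin{equation}
F\ge1-\frac{t^2+s_+^2}{(t+\beta)^2}\qquad(t\ge\eta).
\label{eq:a}
\end{equation}
The best choice is $t=\max(\eta,s_+^2/\beta)$. The choice $t=\beta(1-f)/f$, with $0<f<1$, gives a simple criterion:
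\begin{equation}
\beta\ge\max\left(s_+\sqrt{\frac f{1-f}},\ \frac{\eta f}{1-f}\right)
\ \Longrightarrow\
F\ge f\ \text{ in the window }\ \Delta<-x<\Delta+\frac{2\beta}{fR^6}.
\label{eq:crit}
\end{equation}

(b) \textit{Every unaligned level.} Let $\bar d>\delta$. Taking $y=\bar d+\sigma^2/(\bar d-\delta)$ in Eq.~(\ref{eq:cheb}) gives
\begin{equation}
F\ge\frac{(\bar d-\delta)^2}{(\bar d-\delta)^2+\sigma^2},
\label{eq:b}
\end{equation}
with Eq.~(\ref{eq:half}) or (\ref{eq:all}). This is exact for an isotropic entrance potential. Otherwise the average in Eq.~(\ref{eq:cheb}) carries the correction bounded by Eq.~(\ref{eq:eps}).

(c) \textit{The curves themselves.} Evaluate Eq.~(\ref{eq:dminus}) with $A_k$ in place of $A_k'$, suppose $d_->0$, and take $t=\max(\eta,s_+^2/d_-)$. Then at least $2(2j+1)$ adiabatic curves, counted with multiplicity, satisfy
\begin{equation}
\tfrac12d_-\le R^6\,[Bj(j+1)-E_k]\le2t+\tfrac32d_- .
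\label{eq:c}
\end{equation}
Indeed, put $r=(t^2+s_+^2)^{1/2}\le t+d_-/2$ and $y=d_-+t$. By Eq.~(\ref{eq:unif}), every unit vector $\Psi$ in the span of the $2(2j+1)$ states $Y_k\otimes|{\pm\frac12}\rangle$ obeys $\|(R^6X+y)\Psi\|\le r$. If fewer eigenvalues of $R^6X+y$ lay in $[-r,r]$, some such $\Psi$ would be orthogonal to all their eigenvectors, which contradicts this inequality.

\section{Red wing of the Cs-Cs$_2$ complex}
\label{sec:Cs}

All constants for Cs$_2(v=0)$ follow from published coefficients, using $\langle P_2\rangle=2/5$ and $-1/5$ for $j=1$ with projections $m=0$ and $\pm1$. Reference~\cite{II} gives $B=0.0117314$~cm$^{-1}$. Its entrance coefficients $-12101$ ($j=0$) and $-12981$ ($j=1$, $m=0$) give $A_0^g=12101$ and $A_2^g=2200$.

For Cs$(6P_{3/2})$, Ref.~\cite{IV} uses $q=18.56$ and $\langle r^2\rangle=78.45$, and tabulates $C_6$ against $\Omega=m+\omega$. Its two $j=0$ values give $A_0+b_0=50312$ and $A_0-b_0=28580$. For $j=1$, the $|\Omega|=5/2$ value and the sum of the two $|\Omega|=3/2$ values give
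\begin{equation}
A_0-b_0-\tfrac15(A_2-b_2)=23944,\qquad
2A_0+\tfrac25(A_2-b_2)-\tfrac15(A_2+b_2)=106978 .
\end{equation}
Hence
\begin{equation}
A_0=39446,\quad b_0=10866,\quad A_2=-35445,\quad b_2=-58625,\quad\kappa=436.81 .
\end{equation}
The remaining entries test Eq.~(\ref{eq:Ve}). For $j=1$ it yields $(C_5,C_6)=(1121,-67219)$ at $|\Omega|=3/2$ and $(0,-35538)$ at $|\Omega|=1/2$, as tabulated.

With these values, result (c) applies throughout $45\le R\le100$~a.u., the range excluded in Ref.~\cite{II}. At $R=60$~a.u., for example, at least $2(2j+1)$ curves lie between 3.1 and 14.1~GHz below each level $j$.

For the spectrum, $A_0'=27345$ and $A_2'=-37645$. Since $A_0'>0$, Eq.~(\ref{eq:b}) gives a positive red fraction, independent of $j$, at every distance. Table~\ref{tab} lists the bounds for $\Delta=0.3$~GHz, that is $\delta=4.56\times10^{-8}R^6$.

\begin{table}
\begin{tabular}{|c|c|c||c|c|c|}
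\hline
$R$ (a.u.) & $\bar d/R^6$ (GHz) & $\sigma/R^6$ (GHz) & any state & unaligned & unaligned, hyperfine\\
\hline\hline
45 & 30.3 & 9.70 & 0.34 & 0.45 & 0.56\\
50 & 16.1 & 5.53 & 0.36 & 0.44 & 0.49\\
60 & 5.39 & 2.81 & 0.29 & 0.38 & 0.34\\
70 & 2.14 & 1.64 & 0.11 & 0.27 & 0.19\\
80 & 0.96 & 0.99 & 0.004 & 0.15 & 0.07\\
90 & 0.47 & 0.62 & -- & 0.03 & 0.002\\
\hline
\end{tabular}
\caption{\label{tab}Left: red shift and width of the $|\omega|=1/2$ strength, Eq.~(\ref{eq:half}). Right: lower bounds, valid for all $j$, on the fraction of the total D2 strength red-detuned by more than 0.3~GHz. The three columns are half of Eq.~(\ref{eq:a}), half of Eq.~(\ref{eq:b}) with Eq.~(\ref{eq:half}), and Eq.~(\ref{eq:b}) with Eq.~(\ref{eq:all}). Only the ``any state'' column includes the distortion of the entrance state. For the others, $\varepsilon=0.08$, 0.03 and 0.012 at $R=60$, 70 and 80~a.u., and the distortion can be large at smaller $R$ for low $j$.}
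\end{table}

To cover a continuous range of distances, note that $\beta$ is a concave function of $R$, while $s_+$ and $\eta$ are convex. It suffices to check Eq.~(\ref{eq:crit}) at the ends of an interval:
\begin{center}
\begin{tabular}{c|ccc}
$R$ & $\beta$ & $s_+$ & $\eta$\\ \hline
45 & 20188 & 12823 & 13233\\
60 & 31802 & 26739 & 6423\\
70 & 19828 & 36774 & 19528
\end{tabular}
\end{center}
The criterion holds with $f=1/2$ on $[45,60]$ and with $f=1/5$ on $[60,70]$. Because $d_-/R^6$ decreases, the windows are widest at the left ends, where they extend to 64.3 and 45.2~GHz. The $|\omega|=1/2$ doublet carries half of the line strength, and the other doublet can only add to the window. Thus, \textit{for every rotational state of the dimer}, the fraction $\mathcal F$ of the D2 strength red-detuned by 0.3 to 65~GHz obeys
\begin{equation}
\mathcal F\ge\tfrac14\quad(45\le R\le60),\qquad
\mathcal F\ge\tfrac1{10}\quad(60\le R\le70).
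\label{eq:main}
\end{equation}
This statement includes all rotational couplings in both electronic states, but not the hyperfine structure.

To obtain a rate we use the Condon, or quasi-static, approximation \cite{AK,Julienne}, in which a pair at distance $R$ absorbs with the fixed-$R$ spectrum. It describes weak fields and spectra averaged over vibrational lines. The two-body rate coefficient $K(\nu)$, integrated over the window, is
\begin{equation}
\int K\,d\nu=\Phi\,\Sigma\int\rho(R)\,\mathcal F(R)\,dR .
\end{equation}
Here $\Phi$ is the photon flux, and $\Sigma=0.0188$~cm$^2$\,Hz is the integrated cross section of the D2 line, whose oscillator strength is 0.71. The pair density is $\rho=4\pi|\zeta|^2$, where $\zeta$ is the zero-energy $s$-wave radial function with unit slope at infinity. We evaluate $\zeta$ in the isotropic entrance potential, since the anisotropy changes the local velocity by less than 10\%.

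Let $\mu$ be the reduced mass, $R_6=(2\mu A_0^g)^{1/4}=250$~a.u.\ and $\bar a=0.478R_6$ \cite{GF}. The solution $\zeta_0$ that is purely incoming at short range behaves as $R-\bar a(1-i)$ at infinity \cite{IJ}, and so carries the flux $4\pi\bar a/\mu$. For $R\ll R_6$ the velocity is $R_6^2/(\mu R^3)$, whence $4\pi|\zeta_0|^2=4\pi\bar aR^3/R_6^2$.

Any short-range interaction produces $\zeta=(\zeta_0+S\zeta_0^*)/(1+S)$, with $|S|\le1$ because no flux is created. Averaging over the rapid oscillations gives
\begin{equation}
\rho=4\pi|\zeta_0|^2\,\frac{1+|S|^2}{|1+S|^2}\ge\frac{2\pi\bar aR^3}{R_6^2}.
\end{equation}
Flux returning in other channels only adds to the absorption. With Eq.~(\ref{eq:main}),
\begin{equation}
\int\rho\,\mathcal F\,dR\ge\frac{\pi\bar a}{2R_6^2}
\left[\frac{60^4-45^4}4+\frac{70^4-60^4}{10}\right]>9.9\times10^3\ \text{a.u.}
\end{equation}
At an intensity of 1~W/cm$^2$, this is $\int K\,d\nu\gtrsim1.1\times10^{-4}$~cm$^3$\,s$^{-1}$\,Hz, \textit{for any $j$ and any short-range interaction}. For scale, this is the area of one Lorentzian of natural width 5.2~MHz peaking at $1.4\times10^{-11}$~cm$^3$\,s$^{-1}$, although in practice it is shared among many lines.

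The D1 line behaves differently. The $j=0$ and $j=1$ coefficients of Ref.~\cite{IV} give $A_0=11022$ and $A_2=-44655$, so that $R^6D=1079+46855P_2$. For free-rotor entrance states, the centroid is slightly \textit{blue}-shifted for every $j$, and a red wing can only come from the anisotropy. In the states $m=\pm j$, $\cos^2\theta$ has mean $1/(2j+3)$ and variance $4(j+1)/[(2j+3)^2(2j+5)]$. The argument leading to Eq.~(\ref{eq:b}), with $\Delta=0$, then gives a red fraction of at least 0.23 for $j=1$, increasing to 1 with $j$. We obtain no bound for $j=0$ on this line.

\section{Conclusions}

The $1/R^n$ expansion fails for the individual curves of an excited atom-dimer pair below about 100~a.u., but it is exact and finite for the mean and variance of their strength distribution. These quantities do not depend on the rotational level, for any species and including atomic hyperfine structure. For Cs+Cs$_2$ near the D2 line, we have proved that a fixed part of the optical strength lies on red-shifted curves for every rotational state. Within the Condon approximation, this establishes the efficiency of PA anticipated in Ref.~\cite{II}, with a minimum integrated rate that requires no model of the chemical region.

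The bounds are conservative, and their numerical values inherit the accuracy of the published coefficients and of the multipolar model near $R_{LR}$. An omitted interaction of norm $e/R^6$ can be included by adding $e$ to $(t^2+s_+^2)^{1/2}$ in Eq.~(\ref{eq:a}). The method does not give the positions or widths of individual lines. In particular, for $j\ge2$ the excited levels may predissociate toward lower rotational thresholds, so the yield of long-lived trimers remains to be determined.

\end{document}
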